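\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rigidity and similarity classification]{Rigidity and similarity classification of analytic functions on weighted Hardy spaces}
\author{Claude}
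\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou and Jiang classified the multiplication operators with symbols analytic on the closed disk, up to similarity, on weighted Hardy spaces of polynomial growth. We remove the growth condition and find a dichotomy. $(1)$ If one nonzero weighted composition operator, induced by a disk automorphism other than a rotation, is bounded on $H^2_\beta$, then $\beta$ is slowly oscillating. This strengthens a theorem of Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza, and it characterizes the weakly homogeneous unilateral weighted shifts. $(2)$ For each finite Blaschke product $B$ of order $m$, we determine the weights for which $M_B$ is similar to $\bigoplus_1^mM_z$. $(3)$ For symbols in the Thomson--Cowen class, we find the commutant and the Jordan decomposition of $M_f$, and we decide when $M_f$ on $H^2_\beta$ is similar to $M_g$ on $H^2_\gamma$. The weights must be equivalent. If they are slowly oscillating, the criterion of Hou and Jiang holds. For all other weights, $g$ must be a rotation of $f$.
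\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\D$ be the open unit disk and $\T$ its boundary. We write $\Hol(\D)$ and $\Hol(\overline{\D})$ for the functions analytic on $\D$ and near $\overline{\D}$, and $\Aut(\D)$ for the analytic automorphisms of $\D$. A \emph{weight} is a sequence $\beta=\{\beta_n\}_{n\ge0}$ of positive numbers with $\beta_0=1$, and we put $w_k=\beta_k/\beta_{k-1}$. Whenever we speak of the weighted Hardy space
\[
H^2_\beta=\Big\{f=\sum_{n\ge0}\widehat f(n)z^n;\ \|f\|^2=\sum_{n\ge0}|\widehat f(n)|^2\beta_n^2<\infty\Big\},
\]
we assume $\liminf\beta_n^{1/n}\ge1$, so that $H^2_\beta\subseteq\Hol(\D)$. Its reproducing kernel at $z\in\D$ is $K_z$, and its multiplier algebra is $H^\infty_\beta$. We use $M_f$ for multiplication by $f$, $C_\varphi$ for composition with $\varphi$, $\sim$ for similarity, and $\{T\}'$ for the commutant of $T$. Two weights are \emph{equivalent}, written $\beta\asymp\gamma$, if $\beta_n/\gamma_n$ is bounded above and away from zero.

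\begin{definition}\
\begin{enumerate}
\item (\cite{HJ}) Suppose $w_k\to1$. Then $H^2_\beta$ has \emph{polynomial growth} if the sequence $(k+1)|w_k-1|$ is bounded, and \emph{intermediate growth} otherwise.
\item (\cite{LLQR}) The weight $\beta$ is \emph{slowly oscillating} if $\beta_m/\beta_n$ is bounded on the set $n/2\le m\le 2n$.
\item We call $\beta$ \emph{admissible} if $\sup_kw_k<\infty$ and $\liminf\beta_n^{1/n}=1$.
\end{enumerate}
\end{definition}

Admissibility says only that $M_z$ is bounded and that $\D$ is the largest open disk on which the space lives. It is much weaker than the condition $w_k\to1$, which is assumed throughout \cite{HJ}. We consider three problems.

($\mathbf{I}$). An operator $T$ with $\sigma(T)\subseteq\overline{\D}$ is \emph{weakly homogeneous} if $\varphi(T)\sim T$ for all $\varphi\in\Aut(\D)$, see \cite{CM,Gh}. The first main theorem of Hou and Jiang \cite{HJ} states that on a space of polynomial growth every such $C_\varphi$ is bounded, so that $M_z$ is weakly homogeneous. Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LLQR} proved the definitive result for composition operators: for $\varphi\in\Aut(\D)$ with $\varphi(0)\neq0$, the operator $C_\varphi$ is bounded exactly when $\beta$ is slowly oscillating.

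This does not decide weak homogeneity. An operator intertwining $M_z$ and $M_\varphi$ has the form $h\mapsto u\cdot(h\circ\varphi)$, as in Ghara's criterion \cite{Gh}, and the unknown function $u$ need not a priori be a multiplier. Ji and Yao \cite{JY} recently recorded the following problem as open.

\begin{question}\label{Qwh}
Which unilateral weighted shifts are weakly homogeneous?
\end{question}

($\mathbf{II}$). Douglas \cite{D} asked whether $M_B\sim\bigoplus_1^mM_z$ on the Bergman space, for every Blaschke product $B$ of order $m$. The answer is affirmative there \cite{JL}, on the standard weighted Bergman spaces \cite{JZ} (see also \cite{GP}), and on all spaces of polynomial growth \cite{HJ}. We ask for the exact condition on the pair $(B,\beta)$.

($\mathbf{III}$). Extending work of Jiang and Zheng \cite{JZ}, Hou and Jiang obtained a Jordan decomposition and a similarity classification of the operators $M_f$, $f\in\Hol(\overline{\D})$, on a fixed space of polynomial growth. A version for vector bundles is in \cite{HJ2}. For intermediate growth these papers give counterexamples but no classification. We ask for a classification on all admissible spaces, and between different spaces.

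Our class of symbols is also larger.

\begin{definition}
For admissible $\beta$, the \emph{Thomson--Cowen class} $\TC_\beta$ consists of the $f\in H^\infty_\beta$ such that $\dim\Ker(M_f-f(a))^*<\infty$ for at least one $a\in\D$.
\end{definition}

On $H^2$ this means that the inner factor of some $f-f(a)$ is a finite Blaschke product, which is the hypothesis of the commutant theorem of Thomson \cite{Th} and Cowen \cite{C78}. If $w_k\to1$, then $\TC_\beta$ contains every nonconstant $f\in\Hol(\overline{\D})$. Indeed, $f-f(a)$ is then a polynomial times an invertible multiplier.

\section{Summary of main results}

Our first theorem requires no regularity of the weight, not even the boundedness of $M_z$.

\begin{theorem}\label{TA}
For a weighted Hardy space $H^2_\beta$, the following are equivalent.
\begin{enumerate}
\item $\beta$ is slowly oscillating.
\item $\beta$ is equivalent to the weight of a space of polynomial growth.
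\item $C_\varphi$ is bounded on $H^2_\beta$ for every $\varphi\in\Aut(\D)$.
\item For some $\varphi\in\Aut(\D)$ with $\varphi(0)\ne0$ and some $u\in\Hol(\D)\setminus\{0\}$, the operator $h\mapsto u\cdot(h\circ\varphi)$ is bounded on $H^2_\beta$.
\end{enumerate}
\end{theorem}

The implication $(2)\Rightarrow(3)$ is in \cite{HJ}, and $(1)\Leftrightarrow(3)$ is in \cite{LLQR}. The new implication is $(4)\Rightarrow(1)$. The next theorem answers Question \ref{Qwh}. It also shows that, for weighted shifts, weak homogeneity is the same as the Douglas property of \cite{JY}, which is condition $(4)$ below. A \emph{monomial} is a function $cz^m$.

\begin{theorem}\label{TB}
Let $T$ be a unilateral weighted shift with positive weights $w_k$ and $\sigma(T)\subseteq\overline{\D}$, and let $\beta_n=w_1\cdots w_n$. The following are equivalent.
\begin{enumerate}
\item $\beta$ is slowly oscillating.
\item $T$ is weakly homogeneous.
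\item $\varphi(T)\sim T$ for one $\varphi\in\Aut(\D)$ with $\varphi(0)\neq0$.
\item $B(T)\sim\bigoplus_1^mT$ for every $m\ge1$ and every Blaschke product $B$ of order $m$.
\item $B(T)\sim\bigoplus_1^mT$ for one $m\ge1$ and one Blaschke product $B$ of order $m$ that is not a monomial.
\end{enumerate}
\end{theorem}

For a single Blaschke product, Douglas's question has the following answer.

\begin{theorem}\label{TD}
Let $\beta$ be admissible and let $B\in H^\infty_\beta$ be a Blaschke product of order $m\geq1$.
\begin{enumerate}
\item If $B$ is not a monomial, then $M_B\sim\bigoplus_1^mM_z$ if and only if $\beta$ is slowly oscillating.
\item If $B$ is a monomial, then $M_B\sim\bigoplus_1^mM_z$ if and only if $\beta_{mn+i}/\beta_n$ is bounded above and away from zero for $n\ge0$, $0\le i<m$.
\end{enumerate}
\end{theorem}

The Jordan blocks in the next theorem are \emph{strongly irreducible} operators, that is, operators commuting with no idempotent except $0$ and $\mathbf I$.

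\begin{theorem}[Jordan decomposition]\label{TJ}
Let $\beta$ be admissible and $f\in\TC_\beta$.
\begin{enumerate}
\item If $\beta$ is slowly oscillating, then $f=h\circ B$, where $h\in H^\infty_\beta$ and $B$ is a Blaschke product of finite order $d$, with $\{M_f\}'=\{M_B\}'$. Moreover, $M_f\sim\bigoplus_1^dM_h$ and $M_h$ is strongly irreducible.
\item If $\beta$ is not slowly oscillating, then
\[
\{M_f\}'=\{M_{z^d}\}',\qquad d=\gcd\{n\ge1;\ \widehat f(n)\ne0\}.
\]
The $d$ subspaces $\overline{\spn}\{z^{dn+i};\ n\ge0\}$, $0\le i<d$, reduce $M_f$, and the restrictions of $M_f$ to them are strongly irreducible.
\end{enumerate}
\end{theorem}

\begin{theorem}[Similarity classification]\label{TS}
Let $\beta$ and $\gamma$ be admissible, $f\in\TC_\beta$ and $g\in H^\infty_\gamma$. The following are equivalent.
\begin{enumerate}
\item $M_f$ on $H^2_\beta$ is similar to $M_g$ on $H^2_\gamma$.
\item There are bounded operators $X,\widetilde X$ with dense ranges such that $XM_f=M_gX$ and $\widetilde XM_g=M_f\widetilde X$.
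\item $\beta\asymp\gamma$, and one of the following holds.
\begin{enumerate}
\item[(a)] $\beta$ is slowly oscillating, and $f=h\circ B_1$, $g=h\circ B_2$ for some $h\in\Hol(\D)$ and finite Blaschke products $B_1,B_2$ of the same order.
\item[(b)] $\beta$ is not slowly oscillating, and $g(z)=f(cz)$ for some $c\in\T$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In particular, quasi-similarity and similarity coincide for these operators. For $\beta=\gamma$ of polynomial growth and symbols in $\Hol(\overline{\D})$, Theorem \ref{TJ}(1) and the equivalence of (1) and (3) in Theorem \ref{TS} are due to Hou and Jiang \cite{HJ}.

Section 3 proves the rigidity result on which everything rests, Proposition \ref{rigid}. Theorems \ref{TA}--\ref{TD} are proved in Section 4, and Theorems \ref{TJ} and \ref{TS} in Section 5.

\section{Slow oscillation and operators carried by Blaschke products}

The letter $C$ denotes constants that may change from line to line. A statement holds for \emph{generic} $z$ if it fails for at most countably many $z\in\D$.

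\subsection{Slowly oscillating weights}

\begin{lemma}\label{SO}
A weight is slowly oscillating if and only if it is equivalent to the weight of a space of polynomial growth. In this case $\beta$ is admissible, $\beta_n^{\pm1}\le C(n+1)^A$ for some $A$, and $\Hol(\overline{\D})\subseteq H^\infty_\beta$.
\end{lemma}

\begin{proof}
If $|\log w_k|\le C/k$, then $\sum_{n<k\le2n}|\log w_k|\le C$, so $\beta$ is slowly oscillating. Conversely, let $\beta$ be slowly oscillating, and interpolate $\log\beta_n$ linearly between consecutive powers of $2$. This gives an equivalent weight with $|\log w_k|\le C/k$. Consequently $(\beta_{n+k}/\beta_n)^{\pm1}\le C(k+1)^A$ for all $n,k$. Hence $M_z$ has spectral radius $1$, and the remaining assertions follow.
\end{proof}

The next proposition is essentially contained in \cite{HJ}, with a different choice of basis. We include a short proof by the block matrix argument of \cite{LLQR0}.

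\begin{proposition}\label{Wold}
Let $\beta$ be slowly oscillating, let $B$ be a Blaschke product of order $d$, and let $e_1,\dots,e_d$ be an orthonormal basis of $H^2\ominus BH^2$. Then
\[
W_B(h_1,\dots,h_d)=\sum_{j=1}^de_j\cdot(h_j\circ B)
\]
is an isomorphism of $\bigoplus_1^dH^2_\beta$ onto $H^2_\beta$. If $h\in\Hol(\D)$ and $f=h\circ B\in H^\infty_\beta$, then $h\in H^\infty_\beta$ and $M_fW_B=W_B\bigoplus_1^dM_h$.
\end{proposition}

\begin{proof}
For the norm of $H^2$, the operator $W_B$ is unitary. Fix $j$, and let $a_{mn}$ be the $m$-th Taylor coefficient of $e_jB^n$. Cauchy's estimates on $|z|=1/2$ and on a circle of radius slightly larger than $1$ give $c>0$ and $\nu_0\geq1$ such that
\[
|a_{mn}|\le Ce^{-c(m+n)}\quad\text{if } m\le2^{-\nu_0}n\ \text{ or }\ m\ge2^{\nu_0}n .
\]
Passing to an equivalent weight, we may assume that $\beta$ is constant on each of the blocks $I_0=\{0\}$ and $I_\nu=[2^{\nu-1},2^\nu)$, $\nu\geq1$. The part of the matrix $(a_{mn}\beta_m/\beta_n)$ on the blocks $I_\mu\times I_\nu$ with $|\mu-\nu|\le\nu_0$ is a sum of $2\nu_0+1$ bounded block diagonals. The rest is Hilbert--Schmidt, by Lemma \ref{SO}. The same argument applies to the adjoint of $(a_{mn})$.

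Thus the matrices of $W_B$ and $W_B^{-1}$ define bounded operators for the weighted norms. These agree with the original operators on functions in $H^2\cap H^2_\beta$, whose Taylor series converge in both norms. So they are inverse to each other on polynomials, and hence everywhere.

A nonzero element of $H^2\ominus BH^2$ has at most $d-1$ zeros. So the matrix $(e_j(\omega_i))$ is invertible for distinct $\omega_1,\dots,\omega_d\in\D$, and the formula for $W_B$ is injective on $\Hol(\D)^d$. If $\mathbf h\in\bigoplus_1^dH^2_\beta$, then $W_B(h\mathbf h)=fW_B\mathbf h\in H^2_\beta$. Therefore $h\mathbf h\in\bigoplus_1^dH^2_\beta$, which proves the last assertion.
\end{proof}

\subsection{Boundary branches}

\begin{definition}
Let $B_1,B_2$ be nonconstant finite Blaschke products. A bounded operator $X:H^2_\beta\to H^2_\gamma$ is \emph{carried by} $(B_1,B_2)$ if, for generic $z$,
\[
X^*K_z\in\spn\{K_\omega;\ B_1(\omega)=B_2(z)\}.
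\]
\end{definition}

We shall use three simple facts.
\begin{enumerate}
\item[(F1)] If $X$ is carried by $(B_1,B_2)$ and $Y$ by $(B_2,B_3)$, then $YX$ is carried by $(B_1,B_3)$.
\item[(F2)] If $X$ is carried by $(B_1,B_2)$, $h\circ B_1\in H^\infty_\beta$ and $h\circ B_2\in H^\infty_\gamma$, then $XM_{h\circ B_1}=M_{h\circ B_2}X$.
\item[(F3)] If $\beta$ is admissible, $B_1\in H^\infty_\beta$, $B_2\in H^\infty_\gamma$ and $XM_{B_1}=M_{B_2}X$, then $X$ is carried by $(B_1,B_2)$.
\end{enumerate}
The first two follow by applying adjoints to kernels. For (F3), let $d$ be the order of $B_1$ and $\lambda\in\D$. The range of $M_{B_1}-\lambda$ contains all polynomial multiples of the numerator of $B_1-\lambda$. Hence $\dim\Ker(M_{B_1}-\lambda)^*\le d$. For all but finitely many $\lambda$, this kernel is therefore spanned by the $K_\omega$ with $B_1(\omega)=\lambda$.

Now let $B_1$ and $B_2$ have the same order $d$. Write $B_\nu(e^{i\theta})=e^{i\Theta_\nu(\theta)}$, where $\Theta_\nu$ is real analytic, $\Theta_\nu'>0$ and $\Theta_\nu(\theta+2\pi)=\Theta_\nu(\theta)+2\pi d$. For $1\le j\le d$ put
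\[
\phi_j=\Theta_1^{-1}\circ(\Theta_2+2\pi j),\qquad \psi_j(e^{i\theta})=e^{i\phi_j(\theta)} .
\]
Then $\phi_j(\theta+2\pi)=\phi_j(\theta)+2\pi$, so $\phi_j'$ is positive with mean value $1$. Either $\psi_j$ is a rotation, or $\phi_j'$ takes values on both sides of $1$.

The \emph{boundary branches} $\psi_j$ extend analytically to a neighborhood of an annulus $\rho\le|z|\le1$, where they take pairwise distinct values. For $\rho\le|z|<1$, the points $\psi_j(z)$ are the solutions $\omega\in\D$ of $B_1(\omega)=B_2(z)$. If $X$ is carried by $(B_1,B_2)$, then
\begin{equation}\label{branch}
(Xh)(z)=\sum_{j=1}^du_j(z)\,h(\psi_j(z)),\qquad \rho<|z|<1,
\end{equation}
where
\[
u_j(z)=(Xq_{j,z})(z),\qquad q_{j,z}(\omega)=\prod_{i\ne j}\frac{\omega-\psi_i(z)}{\psi_j(z)-\psi_i(z)} .
\]
Indeed, the $u_j$ so defined are analytic, and \eqref{branch} holds for generic $z$, hence for all $z$ in the annulus.

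\subsection{A lower bound for matrix coefficients}

Stationary phase is a standard tool for the coefficients of powers of Blaschke factors, see \cite{SZ}, and estimates for such coefficients are also the basis of \cite{LLQR}. We need a version with several branches and arbitrary $L^2$ amplitudes.

Assume that $\psi_1$ is not a rotation. Let $u_1,\dots,u_d\in L^2(\T)$ with $u_1\ne0$ almost everywhere. For $m,n\in\mathbb Z$ put
\begin{equation}\label{xmn}
x_{m,n}=\sum_{j=1}^d\frac1{2\pi}\int_0^{2\pi}u_j(e^{i\theta})\,e^{i(n\phi_j(\theta)-m\theta)}\,d\theta .
\end{equation}
Parseval's identity, in the variable $\theta$ and in the variables $\phi_j(\theta)$, gives
\begin{equation}\label{Pars}
\sup_n\sum_m|x_{m,n}|^2+\sup_m\sum_n|x_{m,n}|^2\le C\sum_j\|u_j\|_2^2,
\end{equation}
where $C$ depends only on $B_1$ and $B_2$.

The functions $\phi_j'$ have finitely many critical values. A compact interval $J\subseteq\phi_1'(\mathbb R)$ is \emph{regular} if it contains none of them. For $s$ in such an interval, the solutions $(j,\theta \bmod 2\pi)$ of $\phi_j'(\theta)=s$ can be listed as $(j_q,\theta_q(s))$, $1\le q\le Q$, with $\theta_q$ real analytic and $j_1=1$. Put
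\[
z_q=e^{i\theta_q(s)},\qquad \omega_q=\psi_{j_q}(z_q).
\]
The $Q$ points $(z_q,\omega_q)$ are distinct. A finite set $E\subset\mathbb Z^2$ is \emph{separating} for $J$ if the $Q$ vectors $(z_q^k\omega_q^l)_{(k,l)\in E}$ are linearly independent for each $s\in J$. The set $\{0,\dots,Q-1\}^2$ is always separating, because a product of $Q-1$ linear factors can be made to vanish at all the points but one.

A set $S$ of pairs $(m,n)$ of positive integers is \emph{$\eps$-thin} if
\[
\#\{m;\ (m,n)\in S\}\le\eps n\ \text{ for large }n,\qquad \#\{n;\ (m,n)\in S\}\le\eps m\ \text{ for large }m .
\]

\begin{lemma}\label{thin}
Let $J$ be regular and let $E$ be separating for $J$. For every $\eps>0$ there is $c>0$ such that the set
\[
S=\Big\{(m,n);\ m/n\in J,\ \max_{(k,l)\in E}|x_{m-k,n+l}|<cn^{-1/2}\Big\}
\]
is $\eps$-thin.
\end{lemma}

\begin{proof}
Choose trigonometric polynomials $p_j$ with $\sum_j\|u_j-p_j\|_2^2\le\delta^2$, where $\delta$ will be fixed last. Define $y_{m,n}$ by \eqref{xmn} with $p_j$ in place of $u_j$. For $s=m/n\in J$, the phases $\phi_j(\theta)-s\theta$ have only nondegenerate critical points. The stationary phase formula \cite[Section 7.7]{Ho} gives, uniformly for $s\in J$ and $(k,l)\in E$,
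\[
\sqrt n\,y_{m-k,n+l}=\sum_{q=1}^Qa_qz_q^k\omega_q^l+O(1/n),\qquad |a_q|=\frac{|p_{j_q}(z_q)|}{\sqrt{2\pi|\phi''_{j_q}(\theta_q(s))|}} .
\]
The numbers $a_q$ depend on $(m,n)$ but not on $(k,l)$. Since $E$ is separating and $J$ is compact, there is $c_0>0$, independent of the $p_j$, such that
\begin{equation}\label{low}
\sqrt n\max_{(k,l)\in E}|y_{m-k,n+l}|\ge c_0|p_1(z_1(s))|-O(1/n).
\end{equation}

Given $\eps'>0$, choose $\eta>0$ so that $\{|u_1|\le2\eta\}$ has measure less than $\eps'$. If $\delta$ is small, then $\{|p_1|\le\eta\}$ has measure less than $2\eps'$. As $s=\phi_1'(\theta_1(s))$, the set
\[
J'=\{s\in J;\ |p_1(z_1(s))|\le\eta\}
\]
has measure at most $C\eps'$. By analyticity it is a finite union of intervals and points. Hence the pairs with $m/n\in J'$ form a $C\eps'$-thin set, where $C$ is independent of $\eps'$ and $\delta$. Fix $\eps'$ with $C\eps'\le\eps/2$, and put $c=c_0\eta/4$.

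If $(m,n)\in S$, $m/n\notin J'$ and $n$ is large, then \eqref{low} gives
\[
\max_{(k,l)\in E}|x_{m-k,n+l}-y_{m-k,n+l}|\ge cn^{-1/2}.
\]
By \eqref{Pars} applied to the functions $u_j-p_j$, such pairs form a $C\delta^2c^{-2}$-thin set. It remains to take $\delta$ small.
\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{rigid}
Let $B_1,B_2$ be Blaschke products of the same order $d$, and let $X$ be a bounded operator on $H^2_\beta$ carried by $(B_1,B_2)$. Assume that $d=1$ or that $M_z$ is bounded. If, in \eqref{branch}, $u_j\not\equiv0$ for some $j$ such that $\psi_j$ is not a rotation, then $\beta$ is slowly oscillating.
\end{proposition}

\begin{proof}
Renumber the branches so that $j=1$.

\emph{Step 1: all the $u_j$ are bounded near $\T$.} The function $\kappa(r)=\|K_r\|$ is increasing, and $\|K_z\|=\kappa(|z|)$. The polynomials $q_{j,z}$ have uniformly bounded multiplier norms; for $d=1$ they equal $1$. Applying \eqref{branch} to $h=q_{j,z}K_{\psi_j(z)}$, we obtain
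\begin{equation}\label{ker}
|u_j(z)|\,\kappa(|\psi_j(z)|)\le C\kappa(|z|).
\end{equation}
Uniformly in $\theta$,
\begin{equation}\label{dist}
1-|\psi_j((1-t)e^{i\theta})|=\phi_j'(\theta)\,t+O(t^2).
\end{equation}
Choose an arc $I$ and $\lambda<1$ with $\sup_I\phi_1'<\lambda$. For $e^{i\theta}\in I$ and small $t$ it follows that
\[
|u_1((1-t)e^{i\theta})|\,\kappa(1-\lambda t)\le C\kappa(1-t).
\]
In particular, $u_1$ is bounded near $I$. By the theorems of Fatou and of F.~and M.~Riesz, it has a nonzero radial limit at some point of $I$. Along that radius the same inequality gives
\[
\kappa(1-\lambda t)\le C\kappa(1-t)\quad\text{for all small }t .
\]
By iteration, $\kappa(1-t)\le C_L\kappa(1-Lt)$ for each $L>1$ and all small $t$. Now \eqref{ker} and \eqref{dist} show that every $u_j$ is bounded near $\T$.

Thus the $u_j$ have boundary values in $L^\infty(\T)$, and $u_1\ne0$ almost everywhere. For $n\geq0$, the number $x_{m,n}$ in \eqref{xmn} is the $m$-th Taylor coefficient of $X(z^n)$, and it is $0$ for $m<0$.

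\emph{Step 2: large coefficients compare the weights.} Let $Y$ be bounded on $H^2_\beta$, and let $y_{m,n}$ be the $m$-th Taylor coefficient of $Y(z^n)$. Every row and every column of the matrix $(y_{m,n}\beta_m/\beta_n)$ has $\ell^2$ norm at most $\|Y\|$. Hence, given $c,\eps>0$ and a compact interval $J\subset(0,\infty)$, the set
\begin{equation}\label{large}
\{(m,n);\ m/n\in J,\ |y_{m,n}|\ge cn^{-1/2},\ \beta_m>A\beta_n\}
\end{equation}
is $\eps$-thin if $A$ is large enough.

Choose $0<\tau<1$ such that $J_0=[(1+\tau)^{-2},(1+\tau)^2]$ lies in the range of $\phi_1'$. We shall find $A$ with the following property: for all large $m,n$ with $(1+\tau)^{-1}\le m/n\le1+\tau$, there is an integer $\nu\in[n,(1+\tau)n]$ such that
\begin{equation}\label{goal}
\beta_m\le A\beta_\nu\quad\text{and}\quad\beta_\nu\le A\beta_n .
\end{equation}
Then $\beta_m\le A^2\beta_n$, and a bounded number of iterations proves slow oscillation. Note that $\nu/n$ and $m/\nu$ belong to $J_0$ for every such $\nu$.

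\emph{Step 3: the case where $M_z$ is bounded.} Let $J$ be regular and $E=\{0,\dots,Q-1\}^2$. For $(k,l)\in E$, the operator $M_z^kXM_z^l$ is bounded and has coefficients $x_{m-k,n+l}$. Lemma \ref{thin} and \eqref{large} show that, for every $\eps>0$, the set
\[
\{(m,n);\ m/n\in J,\ \beta_m>A\beta_n\}
\]
is $\eps$-thin for large $A$. The same is true with $J_0$ in place of $J$, since $J_0$ is covered by finitely many regular intervals and finitely many intervals of arbitrarily small total length. So \eqref{goal} fails for at most $\eps(m+n)\le3\eps n$ values of $\nu$. Taking $\eps<\tau/3$ completes this case.

\emph{Step 4: the case $d=1$.} Rotations are unitary, so we may assume that $\psi_1(z)=(z+a)/(1+az)$ with $0<a<1$. Then
\[
\phi_1'(\theta)=\frac{1-a^2}{1+2a\cos\theta+a^2}.
\]
For small $\tau$ the interval $J_0$ is regular, with $Q=2$ and $(z_2,\omega_2)=(\overline{z_1},\overline{\omega_1})$. At $s=1$ we have $\operatorname{Re}z_1=-a$ and $\operatorname{Re}\omega_1=a$. Decreasing $\tau$, we may therefore assume that $z_1^k\ne z_2^k$ and $\omega_1^k\ne\omega_2^k$ on $J_0$ for $k=1,2$. Thus the four sets
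\[
\{(0,0),(k,0)\},\qquad\{(0,0),(0,k)\},\qquad k=1,2,
\]
are separating for $J_0$.

Given $\eps>0$, take one $c$ that works in Lemma \ref{thin} for all four sets. Call a pair $(m,n)$ \emph{small} if $|x_{m,n}|<cn^{-1/2}$. Outside a $4\eps$-thin set, if a pair $(m,n)$ with $m/n\in J_0$ is small, then none of $(m-k,n)$ and $(m,n+k)$, $k=1,2$, is small. Hence $(\nu,n)$ is small for at most $\tau n/3+1+4\eps n$ integers $\nu\in[n,(1+\tau)n]$, and $(m,\nu)$ is small for at most $\tau n/3+1+4\eps m$ of them. By \eqref{large} with $Y=X$, at most $\eps(m+n)$ further values of $\nu$ violate \eqref{goal}. In total we have excluded at most $2\tau n/3+15\eps n+2$ values. If $\eps<\tau/45$, some $\nu$ remains.
\end{proof}

\begin{corollary}\label{circ}
Let $\beta$ be admissible and not slowly oscillating. Suppose that a nonzero operator on $H^2_\beta$ is carried by $(B,\sigma B)$, where $\sigma\in\T$ is not a root of unity. Then $B$ is a monomial.
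\end{corollary}

\begin{proof}
Some $u_j$ in \eqref{branch} is not identically zero. By Proposition \ref{rigid}, $\psi_j$ is a rotation, so $B(cz)=\sigma B(z)$ for some $c\in\T$. If $\widehat B(k)\widehat B(l)\ne0$ with $k\ne l$, then $c^k=c^l=\sigma$. This would make $c$ and $\sigma$ roots of unity.
\end{proof}

\section{Similarity for analytic automorphisms and finite Blaschke products}

\subsection{The characterizations}\

\medskip
{\bf Proof of Theorem \ref{TA}.}
Lemma \ref{SO} gives $(1)\Leftrightarrow(2)$. If (1) holds, then $W_\varphi=M_{e_1}C_\varphi$ is bounded by Proposition \ref{Wold}. Since $1/e_1$ is a polynomial, (3) follows. Clearly (3) implies (4). The operator in (4) is carried by $(z,\varphi)$, so Proposition \ref{rigid} with $d=1$ gives (1). \qed

\medskip
{\bf Proof of Theorem \ref{TD}.}
(1) Sufficiency follows from Proposition \ref{Wold}. Conversely, suppose $M_B\sim\bigoplus_1^mM_z$. Since $M_z$ is unitarily equivalent to $\sigma M_z$, we have $M_B\sim M_{\sigma B}$ for every $\sigma\in\T$. By (F3), the similarity is carried by $(B,\sigma B)$. As $B$ is not a monomial, Corollary \ref{circ} shows that $\beta$ is slowly oscillating.

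(2) We may assume $B=z^m$. If the condition holds, then
\[
(h_0,\dots,h_{m-1})\mapsto\sum_{i=0}^{m-1}z^ih_i(z^m)
\]
is the required similarity. Conversely, let $X$ be invertible with $X\bigoplus_1^mM_z=M_{z^m}X$. Let $\mathbf e_j$ be the constant $1$ in the $j$-th summand, and let $F_{ij}$, $0\le i<m$, be the $i$-th Taylor coefficient of $X\mathbf e_j$. The matrix $F$ represents the map induced by $X$ on the quotients by the closures of the ranges, so it is invertible.

Since $X(z^n\mathbf e_j)=z^{mn}X\mathbf e_j$, we have $|F_{ij}|\beta_{mn+i}\le\|X\|\beta_n$. Likewise, $X^{-1}(z^{mn+i})=z^nX^{-1}(z^i)$ gives $|(F^{-1})_{ji}|\beta_n\le\|X^{-1}\|\beta_{mn+i}$. Every row of $F$ and every column of $F^{-1}$ has a nonzero entry, and the condition follows. \qed

\medskip
{\bf Proof of Theorem \ref{TB}.}
Proposition \ref{Wold} gives $(1)\Rightarrow(4)$, and $(4)\Rightarrow(2)\Rightarrow(3)\Rightarrow(5)$ are clear. Assume (5), and put $r=\liminf\beta_n^{1/n}$. Then $r\le1$, because $\sigma(T)\subseteq\overline{\D}$. The space $\Ker(T-\omega)^*$ has dimension at most $1$. It is nonzero if $|\omega|<r$ or $\omega=0$, and it is zero if $|\omega|>r$.

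For $\lambda\in\D$, the operator $B(T)-\lambda$ is an invertible operator times $\prod_{i=1}^m(T-\omega_i)$, where the $\omega_i$ are the roots of $B=\lambda$. By (5), $\Ker(B(T)-\lambda)^*$ has dimension $m$ if $|\lambda|<r$ or $\lambda=0$. So in that case all $|\omega_i|\le r$. If $r<|\lambda|<1$, the kernel is zero, so all $|\omega_i|\ge r$.

If $r=0$, it follows that $B$ is a monomial. If $0<r<1$, it follows that $|B|\le r$ on $|z|<r$ and $|B|\ge r$ on $r<|z|<1$. Then $\log|B(z)/z|$ is harmonic on the annulus $r<|z|<1$ and vanishes on its boundary, so $B=cz$. Both cases are excluded, and hence $r=1$. Thus $\beta$ is admissible, $T$ is unitarily equivalent to $M_z$ on $H^2_\beta$, and Theorem \ref{TD}(1) applies. \qed

\subsection{Examples}

\begin{example}
The weights $\beta_n=\exp(\pm n^\alpha)$, $0<\alpha<1$, and $\beta_n=\exp(\pm\log^2(n+1))$ satisfy $w_k\to1$ and are not slowly oscillating. By Theorem \ref{TJ}, $M_B$ is strongly irreducible on these spaces for every finite Blaschke product with $B'(0)\ne0$, whatever its order. On the other hand, $\beta_n=1+\frac12\sin\sqrt n$ gives a space of intermediate growth that is equivalent to $H^2$. So the growth type decides the outcome only after one allows equivalent weights.
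\end{example}

\begin{example}
Monomials are a true exception in Theorem \ref{TD}. Let
\[
b(x)=\log x\cdot\cos(2\pi\log_2x),\qquad \beta_n=e^{b(n)}\quad(n\ge1).
\]
Then $b'(x)\to0$ and $|b(2x)-b(x)|\le\log2$. Hence $w_k\to1$ and $M_{z^2}\sim M_z\oplus M_z$. But $b(2^j)-b(2^{j+1/2})\to\infty$, so $\beta$ is not slowly oscillating. Although $1/n\le\beta_n\le n$, no other Blaschke product, apart from monomials, satisfies Douglas's relation on this space.
\end{example}

\section{Commutants, Jordan decomposition and classification}

In this section all weights are admissible. We first extend the theorem of Thomson and Cowen to these spaces. The use of local inverses and of their symmetric functions comes from \cite{Th,C78}. A Hankel rank argument takes the place of the function theory of $H^2$.

We shall repeatedly use the following consequence of polynomial interpolation. If a linear subspace invariant under $M_z^*$ contains $\sum c_jK_{\omega_j}$, with distinct $\omega_j$ and nonzero $c_j$, then it contains each $K_{\omega_j}$.

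\begin{lemma}\label{alg}
Let $f\in H^\infty_\beta$ and let $g\in H^\infty_\gamma$ be nonconstant. Suppose that $N=\dim\Ker(M_f-g(a))^*$ is finite for some $a\in\D$. Let $X:H^2_\beta\to H^2_\gamma$ be bounded and nonzero, with $XM_f=M_gX$. Then there is a monic polynomial $P_X(z,\cdot)$ of degree $d(X)$, $1\le d(X)\le N$, whose coefficients are bounded analytic functions of $z\in\D$, with the following properties.
\begin{enumerate}
\item For every $z\in\D$, each root $\omega$ of $P_X(z,\cdot)$ lies in $\D$ and satisfies $f(\omega)=g(z)$.
\item For $z$ outside a discrete subset $Z(X)$ of $\D$, the roots are simple, and $X^*K_z$ is a linear combination of the kernels at the roots, with all coefficients nonzero.
\item If $X^*K_z$ is, for some $z$, a combination of $r$ distinct kernels with nonzero coefficients, then $r\le d(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_n=X(z^n)$ and $t=f-g(a)$. Choose vectors $v_1,\dots,v_N$ spanning $H^2_\beta$ modulo $\overline{tH^2_\beta}$. By induction on $k$, every monomial can be written as
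\[
z^j=\sum_{\nu=1}^Np_{j\nu}(t)v_\nu+r_j,\qquad r_j\in\overline{t^kH^2_\beta},
\]
with polynomials $p_{j\nu}$ depending on $k$. The operator $XM_z^i$ intertwines $M_f$ and $M_g$, so it maps $r_j$ to a function vanishing to order at least $k$ at $a$. Therefore
\[
s_{i+j}\equiv\sum_{\nu=1}^NX(z^iv_\nu)\,p_{j\nu}(g-g(a))\pmod{(z-a)^k}.
\]
So every minor of order $N+1$ of the Hankel matrix $(s_{i+j})$ vanishes to order at least $k$ at $a$. As $k$ is arbitrary, these minors vanish identically.

Let $d=d(X)$ be the rank of this matrix over the field of meromorphic functions on $\D$. Then $1\le d\le N$. Also (3) holds, since a sequence $\sum_{j=1}^rc_j\omega_j^n$ with distinct $\omega_j$ and nonzero $c_j$ has Hankel rank $r$. By Kronecker's theorem \cite[Chapter XV, \S10]{Ga}, $\Delta=\det(s_{i+j})_{0\le i,j<d}$ is not identically zero, and $\{s_n\}$ satisfies a monic linear recurrence of order $d$. Let $P=P_X$ be its characteristic polynomial. By Cramer's rule, the coefficients of $P$ are analytic where $\Delta\neq0$.

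Fix $z$ with $\Delta(z)\ne0$, and put $\ell(h)=(Xh)(z)$. Then $\ell$ annihilates all polynomial multiples of $P(z,\cdot)$, and no nonzero polynomial of smaller degree has this property. Let $\omega$ be a root, and write $P(z,x)=(x-\omega)q(x)$. The continuous functional $h\mapsto\ell(qh)$ agrees on polynomials with a nonzero multiple of evaluation at $\omega$. So this evaluation extends to a continuous functional $\mathrm{ev}_\omega$. Hence $|\omega|^n\le C\beta_n$, and $|\omega|\le1$. Moreover, $\ell(qf)=g(z)\ell(q)$ gives
\begin{equation}\label{ev}
\mathrm{ev}_\omega(f)=g(z).
\end{equation}
The coefficients of $P$ are thus bounded, so they extend analytically to $\D$, and all roots lie in $\overline{\D}$.

Suppose $P(z_0,\omega)=0$ with $z_0\in\D$ and $|\omega|=1$. The functions $P(\cdot,R\omega)$, $R>1$, have no zeros, so Hurwitz's theorem gives $P(\cdot,\omega)\equiv0$. Then \eqref{ev} forces $g$ to be constant, a contradiction. Now (1) follows from \eqref{ev} and the continuity of roots. In particular $f$ is nonconstant.

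Suppose that $\Delta(z)\neq0$ and $P(z,x)=(x-\omega)^2q(x)$. Then $\ell(qh)=c_0h(\omega)+c_1h'(\omega)$ with $c_1\ne0$. The identity $\ell(qf)=g(z)\ell(q)$ gives $f'(\omega)=0$, so $g(z)$ is a critical value of $f$. This happens for only countably many $z$. Hence the discriminant of $P$ is not identically zero.

Let $Z(X)$ consist of its zeros and those of $\Delta$. For $z\notin Z(X)$, the functional $\ell$ is a combination of the evaluations at the roots, first on polynomials and then on $H^2_\beta$. No coefficient vanishes, by the minimality of $P(z,\cdot)$. This is (2).
\end{proof}

\begin{proposition}\label{Thomson}
Let $f\in\TC_\beta$, and put $V_z=\{Y^*K_z;\ Y\in\{M_f\}'\}$. There are a finite Blaschke product $B$ and $h\in\Hol(\D)$ such that $f=h\circ B$ and, for generic $z$,
\[
V_z=\spn\{K_\omega;\ B(\omega)=B(z)\}.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{alg} with $g=f$. Choose a nonzero $Y_0\in\{M_f\}'$ with $d=d(Y_0)$ maximal. Put $P=P_{Y_0}$ and $Z=Z(Y_0)$, and let $R(z)$ be the set of roots of $P(z,\cdot)$. We claim that
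\begin{equation}\label{Vz}
V_z=\spn\{K_\omega;\ \omega\in R(z)\},\qquad z\notin Z .
\end{equation}
The space $V_z$ is invariant under the adjoints of all elements of $\{M_f\}'$, and in particular under $M_z^*$. So it contains the right-hand side. Conversely, let $0\ne Y\in\{M_f\}'$ and $z\notin Z\cup Z(Y)$. For a suitable scalar $t$, the vector $(Y_0+tY)^*K_z$ involves the kernels at all the roots of both $P(z,\cdot)$ and $P_Y(z,\cdot)$. By Lemma \ref{alg}(3) and maximality, $Y^*K_z$ belongs to the right-hand side of \eqref{Vz}. By continuity this holds for all $z\notin Z$, which proves the claim.

Since $f$ equals $f(z)$ on $R(z)$, for generic $z$ we have $z\notin Z$ and $R(z)\cap Z=\emptyset$. For such $z$, \eqref{Vz} gives $z\in R(z)$. If $\omega\in R(z)$, then $K_\omega\in V_z$, so $V_\omega\subseteq V_z$. Both spaces have dimension $d$, so $R(\omega)=R(z)$. By the continuity of roots, for \emph{all} $z\in\D$,
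\begin{equation}\label{equiv}
z\in R(z),\qquad P(\omega,\cdot)=P(z,\cdot)\ \text{ whenever }\omega\in R(z).
\end{equation}
Thus the sets $R(z)$ partition $\D$.

Fix $\alpha\notin Z$ and define, counting roots with multiplicity,
\[
B(z)=\prod_{\omega\in R(z)}\frac{\omega-\alpha}{1-\overline\alpha\omega}.
\]
This function is analytic on $\D$ and constant on each $R(z)$. If $F\subset\D$ is compact and $R(z)$ meets $F$, then $z$ lies in $\bigcup_{\omega\in F}R(\omega)$, which is a compact subset of $\D$. Hence $|B(z)|\to1$ as $|z|\to1$, and $B$ is a finite Blaschke product.

Its zeros are the $d$ points of $R(\alpha)$. Let $z_0$ be one of them. Near $z_0$ the roots of $P(z,\cdot)$ are simple, and exactly one of them, $\psi(z)$, is close to $\alpha$. If $\psi(z)=\psi(z')$ with $z,z'$ near $z_0$, then by \eqref{equiv} both $z$ and $z'$ are roots of $P(z,\cdot)$ close to the simple root $z_0$ of $P(z_0,\cdot)$. So $z=z'$. Therefore $\psi'(z_0)\ne0$, and $z_0$ is a simple zero of $B$.

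So $B$ has order $d$, and $R(z)=B^{-1}(B(z))$ for $z\notin Z$. Since $f$ is constant on these sets, $f=h\circ B$ with $h(\zeta)=d^{-1}\sum_{B(\omega)=\zeta}f(\omega)$.
\end{proof}

The conclusion is unchanged if $B$ is replaced by $\varphi\circ B$ with $\varphi\in\Aut(\D)$.

\medskip
{\bf Proof of Theorem \ref{TJ}.}
Take $B$ and $h$ from Proposition \ref{Thomson}, and let $d$ be the order of $B$. Every element of $\{M_f\}'$ is carried by $(B,B)$. By (F2) and (F3), $\{M_f\}'=\{M_B\}'$ whenever $B\in H^\infty_\beta$.

(1) Here $B\in H^\infty_\beta$, and $W_B$ transforms $M_f$ and $M_B$ into $\bigoplus_1^dM_h$ and $\bigoplus_1^dM_z$. An idempotent commuting with $M_h$ therefore commutes with $M_z$. It is trivial, because the commutant of an injective unilateral weighted shift consists of multiplications by formal power series \cite{Shi}.

(2) Let $\psi_1,\dots,\psi_d$ be the boundary branches of $(B,B)$. For generic $z$ near $\T$, the space $V_z$ contains each $K_{\psi_j(z)}$. So for each $j$, some element of $\{M_f\}'$ has $u_j\not\equiv0$ in \eqref{branch}. By Proposition \ref{rigid}, all the $\psi_j$ are rotations. They form the group of rotations leaving $B$ invariant, which thus has order $d$. Hence $B=\varphi(z^d)$ with $\varphi\in\Aut(\D)$, and we may take $B=z^d$.

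Let $p=\gcd\{n\ge1;\ \widehat f(n)\ne0\}$. Then $d$ divides $p$. Composition with the rotation by $e^{2\pi i/p}$ commutes with $M_f$, hence with $M_{z^d}$, so $p$ divides $d$. The $d$ subspaces in the statement clearly reduce $M_f$. An idempotent commuting with one of the restrictions commutes with the corresponding restriction of $M_{z^d}$. The latter is an injective weighted shift, so the idempotent is trivial. \qed

\medskip
Two more lemmas are needed for the classification.

\begin{lemma}\label{match}
Assume condition $(2)$ of Theorem \ref{TS}. Then $g\in\TC_\gamma$. The Blaschke products $B_1$ and $B_2$ given by Proposition \ref{Thomson} for $f$ and $g$ have the same order. After composing $B_2$ with an automorphism, $X$ is carried by $(B_1,B_2)$, $\widetilde X$ is carried by $(B_2,B_1)$, and $f=h\circ B_1$, $g=h\circ B_2$ with the same $h$.
\end{lemma}

\begin{proof}
Choose $a$ with $\dim\Ker(M_f-f(a))^*<\infty$. The injective operator $X^*$ maps $\Ker(M_g-f(a))^*$ into this space. So Lemma \ref{alg} applies to $\widetilde X$ and gives $b\in\D$ with $g(b)=f(a)$. Hence $g\in\TC_\gamma$, and Lemma \ref{alg} applies to $X$ too.

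Let $d_1,d_2$ be the orders of $B_1,B_2$. Let $V^1_z,V^2_z$ be the spaces of Proposition \ref{Thomson} for $f$ and $g$, and put
\[
L^i_\zeta=\spn\{K_\omega;\ B_i(\omega)=\zeta\},\qquad U_z=\{Y^*K_z;\ YM_f=M_gY\}.
\]
We have $X^*V^2_z\subseteq U_z$ and $\widetilde X^*U_z\subseteq V^2_z$. Both adjoints are injective. So for generic $z$ these inclusions are equalities, and $\dim U_z=d_2$.

The space $U_z$ contains $X^*K_z$ and is invariant under the adjoints of the elements of $\{M_f\}'$. For generic $z$ it therefore contains $V^1_\omega$ for each root $\omega$ of $P_X(z,\cdot)$. Since $f(\omega)=g(z)$, these roots avoid any prescribed countable set for generic $z$, and so $V^1_\omega=L^1_{B_1(\omega)}$. Hence $d_1\le d_2$. By symmetry $d_1=d_2$, and
\[
X^*L^2_{B_2(z)}=U_z=L^1_{B_1(\omega)} .
\]

Thus, generically, $B_1(\omega)$ is the same for all roots $\omega$ and depends only on $B_2(z)$. Its mean over the roots is analytic in $z$, so it equals $\varphi(B_2(z))$ for an analytic map $\varphi:\D\to\D$. For generic $\zeta$ we obtain
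\[
X^*L^2_\zeta=L^1_{\varphi(\zeta)},\qquad\widetilde X^*L^1_{\varphi(\zeta)}=L^2_\zeta .
\]
In particular, $\varphi$ is nonconstant. Exchanging the roles of $f$ and $g$ gives a map $\widetilde\varphi$ with the corresponding properties. Then $\widetilde\varphi\circ\varphi$ and $\varphi\circ\widetilde\varphi$ are the identity, so $\varphi\in\Aut(\D)$.

Replace $B_2$ by $\varphi\circ B_2$. Then $X$ and $\widetilde X$ are carried as stated. Finally, if $f=h\circ B_1$, then $g(z)=f(\omega)=h(B_1(\omega))=h(B_2(z))$.
\end{proof}

\begin{lemma}\label{mono}
If $X:H^2_\beta\to H^2_\gamma$ is bounded, has dense range and satisfies $XM_{z^d}=M_{z^d}X$, then $\gamma_n\le C\beta_n$ for all $n$.
\end{lemma}

\begin{proof}
For $0\le i,j<d$, let $F_{ij}$ be the $i$-th Taylor coefficient of $X(z^j)$. The first $d$ coefficients of $Xh$ depend only on those of $h$. Since $X$ has dense range, $F$ is invertible. From $X(z^{dn+j})=z^{dn}X(z^j)$ we get
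\[
|F_{ij}|\gamma_{dn+i}\le\|X\|\beta_{dn+j}.
\]
Fix $0\le\nu<d$. An invertible $d\times d$ matrix has no zero block of size $(\nu+1)\times(d-\nu)$. So $F_{ij}\ne0$ for some $i\le\nu\le j$. As $M_z$ is bounded on both spaces,
\[
\gamma_{dn+\nu}\le C\gamma_{dn+i}\le C'\beta_{dn+j}\le C''\beta_{dn+\nu}.\qedhere
\]
\end{proof}

{\bf Proof of Theorem \ref{TS}.}
Assume (3). The two spaces coincide, with equivalent norms. In case (a), Proposition \ref{Wold} shows that both operators are similar to $\bigoplus_1^dM_h$, where $d$ is the common order. In case (b), a rotation gives the similarity. So (3) implies (1), and (1) clearly implies (2).

Assume (2). Take $B_1,B_2$, of common order $d$, and $h$ from Lemma \ref{match}. We are free to compose $B_1$ and $B_2$ with the same automorphism. We claim that, after doing so, each $M_{B_i}$ is bounded and similar to $M_{z^d}$ on its own space.

On a space with slowly oscillating weight this is true for every Blaschke product of order $d$, by Proposition \ref{Wold}. So suppose that one of the weights, say $\beta$, is not slowly oscillating. By the proof of Theorem \ref{TJ}(2), we may take $B_1=z^d$. It remains to treat the case where $\gamma$ is not slowly oscillating either.

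Let $\sigma\in\T$ not be a root of unity. The operator $XC_{\sigma z}\widetilde X$ on $H^2_\gamma$ has dense range. Its factors $\widetilde X$, $C_{\sigma z}$ and $X$ are carried by
\[
(B_2,z^d),\qquad(z^d,\sigma^dz^d),\qquad(\sigma^dz^d,\sigma^dB_2),
\]
respectively. By (F1) it is carried by $(B_2,\sigma^dB_2)$, and Corollary \ref{circ} gives $B_2=c_0z^d$ with $c_0\in\T$. The claim follows.

By (F2), $X$ and $\widetilde X$ intertwine $M_{B_1}$ and $M_{B_2}$. By the claim, Lemma \ref{mono} applies in both directions, and so $\beta\asymp\gamma$. If these weights are slowly oscillating, we have (a). If they are not, then $B_1=z^d$ and $B_2=c_0z^d$, and (b) holds with any $c$ such that $c^d=c_0$. \qed

\begin{remark}
Theorem \ref{TS} fails for arbitrary multipliers, already on $H^2$. If $f$ is a nonconstant singular inner function, then $M_f$ and $M_{zf}$ are both unilateral shifts of infinite multiplicity, so they are unitarily equivalent. But $f$ and $zf$ have different ranges, so (a) does not hold. We do not know whether the hypothesis $f\in\TC_\beta$ can be dropped when $\beta$ is not slowly oscillating.
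\end{remark}

\end{document}
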